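\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{case}{Case}
\newtheorem{problem}{Problem}

\begin{document}
\title{Counting and variable degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a cover of a connected graph $G$, and let $f$ be a nonnegative integer valued function on $V(H)$ whose values over each vertex $v$ of $G$ add up to at least $\deg_G(v)$. Lu, Wang and Wang proved that $H$ has a \textbf{strictly $f$-degenerate transversal} unless $(H,f)$ belongs to an explicit family, the \textbf{constructible} covers, which have none. We give a short, self-contained proof of this theorem. Its main step is a double count: if $G$ has no cut vertex and the transversal does not exist, then $f(v,i)/\deg_G(v)$ is the probability that $(v,i)$ occurs in a random coloring of all vertices but one. This ratio is therefore constant on each component of $H$, and applying this fact to $G$ and to one subgraph of $G$ yields the classification.
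\end{abstract}

{\bf Keywords}: Variable degeneracy; DP-coloring; Brooks' theorem; Double counting

{\bf MSC2020}: 05C15

\section{Introduction}\label{sec:intro}
Graphs in this paper are finite and have no loops or parallel edges. We write $[s]=\{1,\dots,s\}$. A \textbf{block} is a nonempty connected graph without a cut vertex; in particular, $K_1$ and $K_2$ are blocks.

Let $f$ be an integer valued function on the vertices of a graph. For a vertex $x$ and a vertex set $T$, let $d_T(x)$ be the number of neighbors of $x$ in $T$. An \textbf{$f$-core} is a nonempty set $C$ with $d_C(x)\ge f(x)$ for all $x\in C$. A vertex set, or the subgraph it induces, is \textbf{strictly $f$-degenerate} if it contains no $f$-core. This notion is due to Borodin, Kostochka and Toft \cite{BKT}.

A \textbf{cover} $H$ of a graph $G$ has a \textbf{fiber} $X_v=\{v\}\times[s]$ of vertices for each $v\in V(G)$. Its edge set consists of one matching $\mathscr M_{uv}$, possibly empty, between $X_u$ and $X_v$ for each $uv\in E(G)$. A \textbf{transversal} takes exactly one vertex from each fiber. If $f$ is a nonnegative integer valued function on $V(H)$, then $(H,f)$ is a \textbf{valued cover}, and its \textbf{kernel} is the subgraph induced by the vertices where $f$ is positive. We put $f(X_v)=\sum_{x\in X_v}f(x)$. For an induced subgraph $B$ of $G$, let $H_B$ be the subgraph of $H$ induced by the fibers of the vertices of $B$. A \textbf{coloring} of $B$ is a strictly $f$-degenerate transversal of $H_B$.

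When $f$ takes values in $\{0,1\}$, colorings are the DP-colorings of Dvo\v{r}\'ak and Postle \cite{DP}. When every matching joins $(u,i)$ to $(v,i)$ for all $i$, they are the vertex partitions studied in \cite{BKT}. The common generalization appears in \cite{SN, LWW}.

In Section~\ref{sec:DTR}, we give a new proof of the main theorem of Lu, Wang and Wang \cite{LWW} on such colorings. In Section~\ref{sec:open}, we ask how far the method extends.

\section{Degree type result}\label{sec:DTR}
Brooks' theorem \cite{Brooks} was extended to lists of size $\deg_G(v)$ by Borodin \cite{Borodin} and by Erd\H{o}s, Rubin and Taylor \cite{ERT}. Borodin, Kostochka and Toft \cite{BKT} carried it over to variable degeneracy. The DP-coloring version is due to Bernshteyn, Kostochka and Pron \cite{BKP}, and Kim and Ozeki \cite{KO} described its exceptional covers. The theorem of \cite{LWW} unifies these results under the condition
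\begin{equation}\label{eq:deg}
f(X_v)\ge\deg_G(v)\quad\text{for all } v\in V(G). \tag{$\ast$}
\end{equation}
Kostochka, Schweser and Stiebitz \cite{KSS} proved a version for multigraphs, following the scheme of \cite{BKT}.

We recall the exceptional covers from \cite{LWW}. The \textbf{circular ladder} $\Gamma_n$ consists of two disjoint $n$-cycles, and the \textbf{M\"obius ladder} $M_n$ is a single $2n$-cycle; these ladders have no rungs.

\begin{definition}\label{def:building}
A valued cover $(H,f)$ of a block $G$ is a \textbf{building cover} if equality holds in \eqref{eq:deg} at every vertex and one of the following is true:
\begin{enumerate}[label=(\roman*)]
\item $G=K_1$, or the kernel is isomorphic to $G$ (a \textbf{monoblock});
\item $G=K_p$ with $p\ge2$, and the kernel is a disjoint union of copies of $K_p$, on each of which $f$ is constant;
\item $G=C_n$ with $n$ odd, the kernel is $\Gamma_n$, and $f=1$ on it;
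\item $G=C_n$ with $n$ even, the kernel is $M_n$, and $f=1$ on it.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:constructible}
The \textbf{constructible} covers form the smallest class that contains the building covers and is closed under the following gluing. Take valued covers $(H^{(1)},f^{(1)})$ and $(H^{(2)},f^{(2)})$ of graphs $G^{(1)}$ and $G^{(2)}$ that share exactly one vertex $w$, so that the covers share exactly $X_w$. Form the cover $H^{(1)}\cup H^{(2)}$ of $G^{(1)}\cup G^{(2)}$, with $f=f^{(1)}+f^{(2)}$ on $X_w$ and $f=f^{(i)}$ on $H^{(i)}-X_w$.
\end{definition}

\begin{remark}
Definition~\ref{def:building} spells out two conventions that the statement in \cite{LWW} requires. The graph $K_1$ with $f=0$ is exceptional, and the number of copies in (ii) may be smaller than $s$.
\end{remark}

\begin{theorem}[Lu, Wang and Wang \cite{LWW}]\label{thm:main}
A valued cover $(H,f)$ of a connected graph $G$ satisfying \eqref{eq:deg} has a strictly $f$-degenerate transversal if and only if it is not constructible.
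\end{theorem}

The proof in \cite{LWW} takes a minimal counterexample and deletes a carefully chosen vertex $w$ of minimum degree. It compares the covers of $G-w$ arising from different colors of $w$, examines the end-blocks of $G-w$, and treats complete graphs in two further subcases. We replace this analysis by one identity, Lemma~\ref{lem:count}, which we apply to $G$ and to a subgraph. Induction is used only to split $G$ at a cut vertex.

Several ingredients are known. Lemmas~\ref{lem:greedy} and~\ref{lem:rest} and the splitting step are standard, and the idea of comparing values inside a block after precoloring is taken from \cite{LWW}. Shifting a color onto the uncolored vertex goes back to Gallai \cite{Gallai}; Bang-Jensen, Schweser and Stiebitz \cite{BSS} use it for variable degeneracy. Lemma~\ref{lem:ear} is an ear argument in the spirit of the block lemmas in \cite{Lovasz, ERT}, and ear decompositions are also used by Gon\c{c}alves, Picasarri-Arrieta and Reinald \cite{GPR}. The step we have not found elsewhere is to treat the shift as a bijection and count.

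\medskip
We begin with a rule for extending colorings. Let $T$ and $R$ be disjoint subsets of $V(H)$.
\begin{equation}\label{eq:ext}
\text{If $T$ contains no $f$-core and $R$ contains no $(f-d_T)$-core, then $T\cup R$ contains no $f$-core.}
\end{equation}
Indeed, an $f$-core $C\subseteq T\cup R$ would meet $R$, and $C\cap R$ would be an $(f-d_T)$-core. In particular, a coloring $T$ can be extended by a vertex $x$ of an unused fiber whenever $d_T(x)<f(x)$.

Call $(H,f)$ a \textbf{hard} cover of $G$ if $G$ is connected, \eqref{eq:deg} holds, and $G$ has no coloring. Here we allow $f$ to take any integer values; the next lemma shows that negative ones do not occur.

\begin{lemma}\label{lem:greedy}
Let $(H,f)$ be a hard cover of $G$, and let $v\in V(G)$. Then $G-v$ has a coloring, and every coloring $T$ of $G-v$ satisfies the following:
\begin{enumerate}[label=(\alph*)]
\item $d_T(x)=f(x)$ for all $x\in X_v$;
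\item for every neighbor $u$ of $v$, the vertex of $T$ in $X_u$ has a neighbor in $X_v$.
\end{enumerate}
In particular, $f\ge0$ on $X_v$ and $f(X_v)=\deg_G(v)$.
\end{lemma}
\begin{proof}
Color the vertices $u\ne v$ in order of nonincreasing distance from $v$. When $u$ is reached, it has an uncolored neighbor. So the set $S$ chosen so far satisfies $\sum_{x\in X_u}d_S(x)<\deg_G(u)\le f(X_u)$, and some $x\in X_u$ extends $S$.

Now let $T$ be any coloring of $G-v$. It cannot be extended, so $d_T(x)\ge f(x)$ for all $x\in X_v$. Hence
\[
\deg_G(v)\le f(X_v)\le\sum_{x\in X_v}d_T(x)\le\deg_G(v).
\]
Equality in the second inequality gives (a), and equality in the third gives (b).
\end{proof}

\begin{lemma}\label{lem:rest}
Let $(H,f)$ be a hard cover of $G$, and let $B$ be a nonempty connected induced subgraph of $G$. Then $G-V(B)$ has a coloring, and for every such coloring $T$, the pair $(H_B,f-d_T)$ is a hard cover of $B$.
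\end{lemma}
\begin{proof}
For existence, restrict a coloring of $G-v$ with $v\in V(B)$. Condition \eqref{eq:deg} passes to $B$ because $\sum_{x\in X_v}d_T(x)\le\deg_G(v)-\deg_B(v)$ for all $v\in V(B)$. By \eqref{eq:ext}, a coloring of $B$ with respect to $f-d_T$ would extend $T$ to a coloring of $G$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:count}
Let $(H,f)$ be a hard cover of a block $G$, and let $uv\in E(G)$. Then every $x\in X_u$ with $f(x)>0$ has a neighbor in $X_v$, and
\[
\frac{f(x)}{\deg_G(u)}=\frac{f(y)}{\deg_G(v)}\qquad\text{whenever $x\in X_u$ and $y\in X_v$ are adjacent.}
\]
\end{lemma}
\begin{proof}
For each $w\in V(G)$, let $\mathcal C_w$ be the set of colorings of $G-w$. Consider any edge $uv$ and any $T\in\mathcal C_v$. By Lemma~\ref{lem:greedy}, the vertex $x$ of $T$ in $X_u$ has a neighbor $y\in X_v$, and $d_{T-x}(y)=f(y)-1$. Thus $T-x+y\in\mathcal C_u$. This \textbf{shift} along $uv$ is a bijection from $\mathcal C_v$ to $\mathcal C_u$, since shifting back undoes it. As $G$ is connected, all the sets $\mathcal C_w$ have the same size $N>0$.

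Fix $x\in X_u$. A shift along an edge of $G-u$ changes nothing in $X_u$, and $G-u$ is connected. Hence the number of members of $\mathcal C_w$ containing $x$ is the same for all $w\ne u$; call it $c(x)$. If $y\in X_v$ is adjacent to $x$, then the shift along $uv$ maps the members of $\mathcal C_v$ containing $x$ onto the members of $\mathcal C_u$ containing $y$. Therefore $c(x)=c(y)$.

If $c(x)>0$, then Lemma~\ref{lem:greedy}(b) shows that $x$ has a neighbor in $X_v$ for every neighbor $v$ of $u$, so $\deg_H(x)=\deg_G(u)$. Whether or not $c(x)>0$, summing Lemma~\ref{lem:greedy}(a) over $\mathcal C_u$ now gives
\[
Nf(x)=\sum_{T\in\mathcal C_u}d_T(x)=\sum_{y:\,xy\in E(H)}c(y)=\deg_H(x)\,c(x)=\deg_G(u)\,c(x).
\]
So $f(x)/\deg_G(u)=c(x)/N$, and both assertions follow.
\end{proof}

The last lemma supplies the subgraph to which we apply Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:ear}
Let $G$ be a block that is neither complete nor a cycle. Then $G$ has an induced subgraph $B$ that is a block, and an edge $uv\in E(B)$, such that $u$ has no neighbor outside $B$ and $v$ has exactly one.
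\end{lemma}
\begin{proof}
Fix a maximal clique $Q$; then $2\le|Q|<|V(G)|$. Among the proper induced subgraphs that are blocks and contain $Q$, let $B$ be maximal. Since $G$ has no cut vertex, each component of $G-V(B)$ has at least two neighbors in $B$. So there is a path $ap_1\dots p_tb$ with $t\ge1$, distinct ends $a,b\in V(B)$, and all $p_i$ outside $B$. Choose one with $t$ least. Adding this path to $B$ gives a block, so $V(G)=V(B)\cup\{p_1,\dots,p_t\}$ by maximality.

If $t=1$, then $p_1$ has a nonneighbor in $Q$. If $t\ge2$, then by minimality the only edges of $G$ outside $B$ are those of the path, and $V(B)\ne\{a,b\}$ because $G$ is not a cycle. In both cases, every vertex of $B$ has at most one neighbor outside $B$, the vertex $a$ has one, and some vertex has none. As $B$ is connected, the required edge exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(``if'' part) We show by induction on $|V(G)|$ that every hard cover $(H,f)$ of $G$ is constructible.

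Suppose that $G$ has a cut vertex $w$. Write $G$ as the union of two smaller connected graphs $G^{(1)}$ and $G^{(2)}$ that share only $w$. Take a coloring $T=T_1\cup T_2$ of $G-w$, where $T_i$ colors $G^{(i)}-w$. By Lemma~\ref{lem:rest}, the functions $f^{(1)}=f-d_{T_2}$ and $f^{(2)}=f-d_{T_1}$ give hard covers of $G^{(1)}$ and $G^{(2)}$, which are constructible by induction. They agree with $f$ outside $X_w$. On $X_w$, their sum is $2f-d_T=f$ by Lemma~\ref{lem:greedy}(a). Hence $(H,f)$ is constructible.

Now let $G$ be a block. Equality holds in \eqref{eq:deg} by Lemma~\ref{lem:greedy}, so we may assume that $G\ne K_1$. By Lemma~\ref{lem:count}, each $\mathscr M_{uv}$ matches the kernel vertices of $X_u$ perfectly with those of $X_v$. Thus all fibers contain the same number $k\ge1$ of kernel vertices. If $k=1$, we have a monoblock. So assume that $k\ge2$. Then
\begin{equation}\label{eq:strict}
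0<f(y)<\deg_G(v)\qquad\text{for every kernel vertex } y\in X_v.
\end{equation}
Let $B$ be any induced subgraph of $G$ that is a block, and let $T$ be a coloring of $G-V(B)$. Apply Lemma~\ref{lem:count} to the two hard covers $(H,f)$ and $(H_B,f-d_T)$. For every edge $xy$ of $H_B$, with $x\in X_u$ and $y\in X_v$, we obtain
\begin{equation}\label{eq:two}
\frac{f(x)}{\deg_G(u)}=\frac{f(y)}{\deg_G(v)}
\qquad\text{and}\qquad
\frac{f(x)-d_T(x)}{\deg_B(u)}=\frac{f(y)-d_T(y)}{\deg_B(v)}.
\end{equation}

\begin{case}
The graph $G$ is neither complete nor a cycle.
\end{case}
Take $B$ and $uv$ from Lemma~\ref{lem:ear}, any coloring $T$ of $G-V(B)$, and a kernel edge $xy$ with $x\in X_u$ and $y\in X_v$. Since $u$ has no neighbor outside $B$, the two left-hand sides in \eqref{eq:two} are equal. Hence
\[
\frac{f(y)}{\deg_G(v)}=\frac{f(y)-d_T(y)}{\deg_G(v)-1},
\qquad\text{that is,}\qquad f(y)=d_T(y)\deg_G(v).
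\]
This contradicts \eqref{eq:strict}, because $d_T(y)$ is an integer.

\begin{case}
The graph $G$ is a complete graph $K_p$.
\end{case}
Here $p\ge3$ by \eqref{eq:strict}, and $f$ is constant on each component of the kernel by Lemma~\ref{lem:count}. Let $zxy$ be a path in the kernel, with $z\in X_w$. Neither $x$ nor $y$ lies in $X_w$, so we may use \eqref{eq:two} with $B=G-w$ and $T=\{z\}$. It gives $d_T(y)=d_T(x)=1$, so $y$ is adjacent to $z$. Thus every component of the kernel is complete. The kernel is $(p-1)$-regular, so $(H,f)$ is of type (ii).

\begin{case}\label{case:cycle}
The graph $G$ is a cycle $v_1\dots v_nv_1$.
\end{case}
Here $k=2$ and $f=1$ on the kernel, so the colorings are the independent transversals within the kernel. Name the kernel vertices of $X_{v_i}$ as $a_i$ and $b_i$ so that $a_1\dots a_n$ and $b_1\dots b_n$ are paths. The two remaining edges are either $a_na_1,b_nb_1$, giving $\Gamma_n$, or $a_nb_1,b_na_1$, giving $M_n$. A transversal avoids the edges of the two paths exactly when it alternates between the letters $a$ and $b$. It then begins and ends with the same letter exactly when $n$ is odd. So there is no coloring if and only if $(H,f)$ is of type (iii) or (iv).

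\medskip
(``only if'' part) We show that every transversal $R$ of a constructible cover contains an $f$-core. A vertex with $f=0$ is a core by itself, so we may assume that $R$ lies in the kernel. This disposes of $G=K_1$.

In any other monoblock, each fiber $X_v$ has exactly one kernel vertex. Both its value and its degree in the kernel equal $\deg_G(v)$, so $R$ is a core. In type (ii), each copy of $K_p$ meets every fiber, so the values of $f$ on the copies add up to $p-1$. As $|R|=p$, some copy with value $m$ contains more than $m$ vertices of $R$, and these form a core. In types (iii) and (iv), the kernel is $2$-regular with two vertices in each fiber, so the argument of Case~\ref{case:cycle} applies.

Finally, let $(H,f)$ be glued from two constructible covers as in Definition~\ref{def:constructible}. By induction on the construction, $R\cap V(H^{(i)})$ contains an $f^{(i)}$-core $C_i$ for $i=1,2$. If some $C_i$ misses $X_w$, it is an $f$-core. Otherwise both contain the vertex of $R$ in $X_w$. Its degrees in $C_1$ and $C_2$ add, so $C_1\cup C_2$ is an $f$-core.
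\end{proof}

\section{Open discussions}\label{sec:open}
The proof of Lemma~\ref{lem:count} uses that each $\mathscr M_{uv}$ is a matching, which makes the shift a bijection. In the multigraph setting of \cite{KSS}, a vertex may have several neighbors in one fiber. In the digraph setting of \cite{BSS, GPR}, in-degrees and out-degrees must be tracked separately. Our proof does not cover these extensions.

\begin{problem}
Can the degree type results of \cite{KSS, BSS, GPR} be derived from a weighted or directed form of Lemma~\ref{lem:count}?
\end{problem}

\end{document}
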